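\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[left=2.8cm,right=2.8cm,top=2.7cm,bottom=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\iu}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[The $k$-body problem and the Hartree equation]{The Newtonian $k$-body problem as a semiclassical limit of the Hartree equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sums of $k$ ground states of the Hartree equation in $\R^3$ are studied for a general positive even kernel, homogeneous of degree $-1$. It is shown that, for arbitrary masses, they follow any bounded solution of the Newtonian $k$-body problem which stays away from collisions, for a diverging number of Kepler periods. This behaviour is stable under perturbations of polynomial size in $H^1$. In presence of electric and magnetic potentials we prove the multi-bump dynamics conjectured by Cingolani, Secchi and Squassina. The ground states need not be unique or non-degenerate.
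\end{abstract}
\maketitle

\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
For $W(x)=|x|^{-1}$, the Hartree equation
\begin{equation}\label{hartree}
\iu\hbar\,\partial_t\psi=\frac12\Big(\frac{\hbar}{\iu}\nabla-A\Big)^2\psi+V\psi-\lambda\,(W*|\psi|^2)\psi\quad\text{in $\R^3$}
\end{equation}
describes a quantum wave subject to external potentials and to its own gravitational field. Its ground states with mass of order one have size $\eps=\hbar^2/\lambda$. As $\eps\to0$, one expects $k$ of them, with masses $g_1,\dots,g_k$, to move like point particles obeying
\begin{equation}\label{newton}
\ddot x_j=-\nabla V(x_j)+\dot x_j\times B(x_j)+\lambda\sum_{i\neq j}g_i\nabla W(x_j-x_i),\qquad B=\nabla\times A.
\end{equation}

A picture of this kind was proposed by Fr\"ohlich, Tsai and Yau \cite{FTY} (see also \cite{FL}). They considered solitons bound by a short range potential and coupled by a smooth long range one, and gave a proof for one soliton. Later, Cingolani, Secchi and Squassina \cite{CSS} constructed multi-bump standing waves of \eqref{hartree} for $\lambda=\hbar$ and a general kernel homogeneous of degree $-1$. They conjectured the corresponding multi-bump dynamics, and pointed out that the non-degeneracy of the ground states is not known for such kernels. For a single bump, the dynamics has been obtained in \cite{DV,DS} for the Coulomb kernel and $A=0$, and in \cite{SS} for a local nonlinearity with a magnetic field and a smooth convolution term. The motion of the barycenter of one bump is derived without non-degeneracy in \cite{BGM,BDGS}.

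When $\lambda=\hbar$, the interaction in \eqref{newton} is a small correction. It is of leading order when $\lambda=1$, and for $A=V=0$ system \eqref{newton} is then the $k$-body problem. In this case the known results concern special solutions for the Coulomb kernel. Krieger, Martel and Rapha\"el \cite{KMR} constructed two-solitons along hyperbolic orbits and, for equal masses, along parabolic ones. Wu \cite{Wu1} extended this to several classes of expanding $k$-body motions. The closest result to ours is the recent paper \cite{Wu2}, where two solitons follow a Kepler ellipse for about $\eps^{-1/2}$ periods. There the initial datum must lie in a neighbourhood, of unspecified radius, of a profile prepared to exponential accuracy by inverting the linearized operators.

In the present paper we solve the Cauchy problem for plain sums of ground states, and for their perturbations, in both regimes. The number of bumps, the masses, the orbit and the kernel are arbitrary.

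\subsection{Statement of the main results}
We consider the two regimes
\begin{description}
\item[(K)] $\lambda=1$, $\hbar=\eps^{1/2}$ and $A=V=0$ (Kepler regime);
\item[(L)] $\lambda=\hbar=\eps$ (Lorentz regime).
\end{description}
Set $\nu=\eps^2/\hbar$, so that $\nu=\eps^{3/2}$ in (K) and $\nu=\eps$ in (L). In both cases $u(t,x)=\eps^{3/2}\psi(\nu t,\eps x)$ solves
\begin{equation}\label{scaled}
\iu\partial_tu=-\tfrac12D^2u+V_\eps u-(W*|u|^2)u,\qquad D=\nabla-\iu A_\eps,
\end{equation}
where $A_\eps(x)=A(\eps x)$ and $V_\eps(x)=V(\eps x)$. The energy space has the norm
\[
\|u\|_\eps^2=\int|Du|^2+(1+V_\eps)|u|^2,
\]
which is the $H^1$ norm in (K). Our assumptions are the following.
\begin{description}
\item[(W)] $W:\R^3\setminus\{0\}\to(0,\infty)$ is smooth, even and homogeneous of degree $-1$.
\item[(AV)] $A$ and $V$ are of class $C^3$ and grow at most polynomially, and $V\geq0$.
\item[(N)] $(x_1,\dots,x_k)$ solves \eqref{newton} up to a time $T\in(0,\infty]$. For some $L\geq1$ independent of $\eps$, it satisfies $|x_j|+|\dot x_j|\leq L$ and $|x_i-x_j|\geq1/L$ for $i\neq j$.
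\end{description}
For $g>0$ let
\[
\E(u)=\frac12\int|\nabla u|^2-\frac12\D(|u|^2),\qquad \D(\rho)=\iint W(x-y)\rho(x)\rho(y)\,dxdy,
\]
and $E(g)=\inf\{\E(u):\|u\|_{L^2}^2=g\}$. We denote by $\G_g$ the set of positive minimizers with $\int xU^2=0$. We call $U\in\G_g$ \emph{non-degenerate} if the kernel of the real linearized operator at $U$ is spanned by the derivatives of $U$. For the Coulomb kernel, $\G_g$ is a single non-degenerate point \cite{Lieb,Len,WW}.

Put $q_j(t)=x_j(\nu t)/\eps$ and, for $U_j\in\G_{g_j}$ and $\vartheta_j\in\R$,
\[
S(t;U,\vartheta)=\sum_{j=1}^kU_j(x-q_j(t))\,e^{\iu[\vartheta_j+(\dot q_j(t)+A_\eps(q_j(t)))\cdot(x-q_j(t))]}.
\]
Let $\theta_j$ be the cut-off, defined in Section \ref{frame}, to a ball around $q_j(t)$ with radius of order $1/\eps$. The mass of the $j$-th bump, and its barycenter and momentum relative to $q_j$, are
\[
m_j=\int\theta_j|u|^2,\qquad Y_j=\int\theta_j\,(x-q_j)|u|^2,\qquad \Pi_j=\int\theta_j\big(\Im(\bar uDu)-\dot q_j|u|^2\big).
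\]

\begin{theorem}\label{main}
Suppose that \textbf{(W)} and \textbf{(N)} hold in the regime \textbf{(K)}, and let $U_j\in\G_{g_j}$ and $\vartheta_j\in\R$. There exist $C,c,\eps_0>0$ with the following property. If $\eps<\eps_0$ and $u$ solves \eqref{scaled} with
\begin{equation}\label{datum}
\|u(0)-S(0;U,\vartheta)\|_\eps\leq\eps\nu,
\end{equation}
then, for $0\leq\nu t\leq\min\{T,c|\log\eps|\}$ and $j=1,\dots,k$,
\begin{equation}\label{law}
|Y_j|+\nu^{-1}\big(|\Pi_j|+|m_j-g_j|\big)\leq C\eps\,e^{C\nu t}.
\end{equation}
Moreover, there are phases $\tilde\vartheta_j(t)$, and ground states $\tilde U_j(t)$ in the connected component of $U_j$ in $\G_{g_j}$, such that
\begin{equation}\label{rep}
u(t)=S\big(t;\tilde U(t),\tilde\vartheta(t)\big)+\omega_\eps(t),\qquad\sup_t\|\omega_\eps(t)\|_\eps\to0\quad\text{as $\eps\to0$}.
\end{equation}
In particular, $\tilde U_j(t)=U_j$ if $U_j$ is isolated in $\G_{g_j}$. If all the $U_j$ are non-degenerate, then $\|\omega_\eps(t)\|_\eps\leq C\eps e^{C\nu t}$.
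\end{theorem}

\begin{theorem}\label{main2}
Suppose that \textbf{(W)}, \textbf{(AV)} and \textbf{(N)} hold in the regime \textbf{(L)}. Then all the conclusions of Theorem \ref{main} hold.
\end{theorem}

In the original variables, $|\psi(t)|^2\rightharpoonup\sum_jg_j\delta_{x_j(t)}$, and on bounded time intervals the barycenters are within $O(\eps^2)$ of the points $x_j(t)$. This is much less than the size $\eps$ of the bumps. It is also much less than the effect of the interaction term in the regime (L), which is therefore detected.

Formula \eqref{rep} is the one conjectured in \cite[Section 1.3]{CSS}. The signs and constants in \eqref{newton} and in $\E$ are those dictated by \eqref{hartree}, and differ slightly from the heuristic ones written there.

Theorem \ref{main} applies to any collision-free periodic orbit, for a number of periods of order $|\log\eps|$. This is the natural limit for an unstable orbit. For a Kepler ellipse it is shorter than the time reached in \cite{Wu2} with prepared data. We do not treat external fields in the regime (K), and we do not decide whether $\G_g$ can contain a continuum.

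\subsection{A heuristic remark: the exchange of radiation}
Let $R=1/\eps$ be the distance between the bumps in \eqref{scaled}. If the $g_j$ are different, moving mass from a light bump to a heavy one releases energy. Hence the conservation laws do not prevent radiation from bouncing between two bumps and being amplified at each reflection. Localized energy estimates only bound the growth by $e^{Ct/R}$. This is enough in (L), where $t\sim R$. In (K) a period lasts $R^{3/2}$, and the bound becomes $e^{C\sqrt R}$.

We remove this loss in two steps. First, we weight the local energies so that only a flux of energy, and not of mass, appears. This flux is cubic in the speed, so slow waves are harmless. Second, a fast wave leaving a bump has small angular momentum, so by the uncertainty principle it cannot be aimed at another bump. Almost all of it escapes. No spectral information on the ground states is used.

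The energy argument builds on the modulated energy of \cite{BJ}, on the use of compactness in place of non-degeneracy in \cite{BGM,BDGS}, and on the weighted local conservation laws of \cite{MMT1,MMT2}. The linear tools are local smoothing \cite{CS} and the replacement of a long range potential by one which decays in time \cite{DG}.

\vskip10pt
\begin{center}\textbf{Plan of the paper.}\end{center}
In Section 2 we show that the energy excess of an almost minimizer controls its tail. In Section 3 we set up the modulated energy, in both regimes. In Section 4 we estimate the energy flux in the regime (K), and then conclude the proof of the theorems.

\vskip10pt
\begin{center}\textbf{Main notations.}\end{center}
\begin{enumerate}
\item $R=1/\eps$, $K=R^{1/1000}$ and $r=R^{2/3}$. We always take $R$ large.
\item $\|\cdot\|$ is the norm of $L^2(\R^3)$, $p=-\iu\nabla$ and $\langle x\rangle=(1+|x|^2)^{1/2}$.
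\item $\zeta$ is smooth, radial and non-increasing, with $\zeta=1$ on $B(0,1)$, $\zeta=0$ outside $B(0,2)$, and $\sqrt{1-\zeta^2}$ smooth. We set $\zeta_{j,\ell}=\zeta((x-q_j(t))/\ell)$.
\item $d(t,x)=\min_j|x-q_j(t)|$.
\item The constants $C,c>0$ depend only on $W,A,V,L$ and the masses. The numbers $c$ and $\eps_0$ of the theorems are fixed at the end.
\end{enumerate}

\section{Ground states and almost minimizers}

By \textbf{(W)} and Hardy's inequality,
\begin{equation}\label{hardy}
\big\|W*|f|^2\big\|_{L^\infty}+\big\||\nabla W|*|f|^2\big\|_{L^\infty}\leq C\big\||f|\big\|_{H^1}^2 .
\end{equation}
We shall also use the identity
\begin{equation}\label{dia}
|\nabla f|^2=\big|\nabla|f|\big|^2+|\Im(\bar f\nabla f)|^2/|f|^2,
\end{equation}
where the last term is $0$ on $\{f=0\}$. It remains true when $\nabla f$ is replaced by a covariant derivative of $f$.

The scaling $f\mapsto s^2f(s\,\cdot)$ gives $E(g)=-E_1g^3$ with $E_1>0$. We define the excess
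\[
\delta(f)=\E(f)-E(\|f\|^2)\geq0 .
\]
Since $E$ is strictly subadditive, concentration-compactness applies (see \cite{Lions,CL}, and \cite[Section 2]{CSS} for these kernels). Thus any sequence with $\|f_n\|^2\to g$ and $\delta(f_n)\to0$ converges in $H^1$ to a minimizer, up to translations and a subsequence. Each minimizer is a constant phase times a positive solution of
\[
-\tfrac12\Delta U+\mu U=(W*U^2)U,\qquad\mu=-E'(g)>0 .
\]
By elliptic regularity, the minimizers are bounded in every $H^s$.

\begin{lemma}\label{tail}
Let $g>0$. If $|\,\|f\|^2-g|$ and $\delta(f)$ are small enough, there is $y\in\R^3$ such that
\[
\|f\|^2_{H^1(|x-y|>\ell)}\leq C\big(\delta(f)+e^{-c\ell}\big)\quad\text{for all $\ell\geq0$}.
\]
\end{lemma}

\begin{proof}
After a translation, $f$ is close in $H^1$ to a fixed compact set of minimizers. Hence $W*|f|^2\leq E_1g^2/4$ for $|x|\geq\ell_0$, with $\ell_0$ independent of $f$. For $\ell\geq\ell_0$ take smooth $\chi,\bar\chi$ with bounded gradients and $\chi^2+\bar\chi^2=1$, such that $\chi=1$ for $|x|\leq\ell$ and $\chi=0$ for $|x|\geq\ell+1$. Put $n=\|f\|^2$ and $n'=\|\bar\chi f\|^2$. Then
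\[
\E(f)\geq\E(\chi f)+\frac12\|\nabla(\bar\chi f)\|^2-\frac{E_1g^2}4n'-C\int_{\ell<|x|<\ell+1}|f|^2,
\]
and $\E(\chi f)\geq E(n-n')\geq E(n)+E_1n^2n'$. So $I(\ell)=\|f\|^2_{H^1(|x|>\ell)}$ satisfies
\[
I(\ell+1)\leq C\delta(f)+C\big(I(\ell)-I(\ell+1)\big).
\]
That is, $I(\ell+1)\leq\delta(f)+\frac{C}{C+1}I(\ell)$, and the assertion follows by iteration.
\end{proof}

In particular, the minimizers decay exponentially, and $\G_g$ is non-empty and compact in $H^1$.

\section{The modulated energy argument}

\subsection{Notations and framework}\label{frame}
By \eqref{hardy} and \eqref{dia}, the nonlinearity is locally Lipschitz on the energy space and is subcritical. So \eqref{scaled} is globally well-posed, with conservation of mass and energy (see \cite[Chapter 3]{Caz}). By continuous dependence, we may assume that $u(0)$ is in the domain of the linear Hamiltonian, and in (K) that it lies in every $H^s$. This justifies the computations below. No estimate depends on these higher norms.

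Let $\kappa=1/(20L)$ and $B_\eps=\nabla\times A_\eps$. In both regimes $\eps^{3/2}\leq\nu\leq\eps$, and
\begin{gather}
|q_i-q_j|\geq20\kappa R,\qquad|q_j|\leq LR,\qquad|\dot q_j|\leq C\nu R,\qquad|\ddot q_j|\leq C\nu^2R,\notag\\
\ddot q_j=-\nabla V_\eps(q_j)+\dot q_j\times B_\eps(q_j)+\sum_{i\neq j}g_i\nabla W(q_j-q_i).\label{ode}
\end{gather}
We use cut-offs at three scales, and a velocity field:
\[
\zeta_j=\zeta_{j,r/4},\qquad\chi_j=\zeta_{j,r},\qquad\theta_j=\zeta_{j,\kappa R},\qquad X=\sum_j\zeta_{j,2\kappa R}\,\dot q_j .
\]
Let $\zeta_0=(1-\sum_{j\geq1}\zeta_j^2)^{1/2}$. We split $V_\eps=V^{\rm in}+V^{\rm out}$ with $V^{\rm in}=\zeta(\eps x/2L)V_\eps$, so that $V^{\rm out}=0$ near $\supp X$. Define $\rho=|u|^2$, $\Phi=W*\rho$ and
\[
J=\Im\big(\bar u(D-\iu X)u\big),\qquad\Sigma=\Re\big(\overline{(D-\iu X)u}\otimes(D-\iu X)u\big),\qquad\T=\tfrac12\operatorname{tr}\Sigma .
\]
By \eqref{dia}, $\T=\frac12|\nabla|u||^2+\frac12|J|^2/\rho$. The quantity to be controlled is
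\[
h(t)=\sum_{j=1}^k\delta(\zeta_j|u|)+\frac12\big\|\zeta_0|u|\big\|^2_{H^1}+\frac12\int\frac{|J|^2}{\rho}+\int V^{\rm out}\rho .
\]
It is continuous in $t$, since its gradient terms add up to $\int\T+\frac12\sum_{j\geq0}\int|\nabla\zeta_j|^2\rho$.

We record a comparison with the ground states. Let
\[
v_j(t,y)=\zeta(4y/r)\,e^{-\iu(\dot q_j+A_\eps(q_j))\cdot y}\,u(t,q_j+y).
\]
By \eqref{dia},
\begin{equation}\label{vj}
\delta(v_j)=\delta(\zeta_j|u|)+\frac12\int\zeta_j^2\,\frac{|J+(A_\eps-A_\eps(q_j))\rho|^2}{\rho}.
\end{equation}
At $t=0$ we have $\|v_j-e^{\iu\vartheta_j}U_j\|_{H^1}\leq C\eps\nu$, and $\delta$ vanishes to second order at $e^{\iu\vartheta_j}U_j$. Using \eqref{vj}, the decay of $U_j$ and $\int yU_j^2=0$, we get
\begin{equation}\label{init}
h\leq C\nu^2,\qquad|Y_j|+\nu^{-1}\big(|\Pi_j|+|m_j-g_j|\big)\leq C\eps\qquad\text{at $t=0$}.
\end{equation}

Until the final proof we work on an interval $[0,t_1]$ such that
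\begin{equation}\label{boot}
\nu t_1\leq\min\{T,\log R\},\qquad h\leq K^2\nu^2\quad\text{and}\quad|Y|:=\max_j|Y_j|\leq1\quad\text{on $[0,t_1]$}.
\end{equation}
The local conservation laws, for the current $J^0=J+X\rho=\Im(\bar uDu)$, are
\begin{equation}\label{local}
\begin{gathered}
\partial_t\rho+\dv J^0=0,\\
\partial_tJ^0+\dv\Re(\overline{Du}\otimes Du)-\tfrac14\nabla\Delta\rho=\rho\nabla(\Phi-V_\eps)+J^0\times B_\eps .
\end{gathered}
\end{equation}

\subsection{Localization and Newton's law}

\begin{lemma}\label{loc}
Let $n_j=\int\zeta_j^2\rho$. On $[0,t_1]$ we have
\begin{gather}
|\dot m_j|\leq C\eps h,\qquad|m_j-g_j|+|n_j-g_j|\leq C\nu^2/\eps,\label{mass}\\
\int_{d\geq\ell}(\rho+\T)\leq C(h+e^{-c\ell})\quad\text{for $\ell\geq0$},\qquad\int\zeta_j^2\rho\,|x-q_j|^2\leq C.\label{tails}
\end{gather}
\end{lemma}

\begin{proof}
By the definition of $h$, we have $\int\zeta_0^2(\rho+|J|)\leq Ch$. Since $\dot m_j=\int\nabla\theta_j\cdot J$, the first bound follows. With \eqref{init} and \eqref{boot} it gives $|m_j-g_j|\leq CK^3\eps\nu\leq C\nu^2/\eps$. Also $n_j=m_j+O(h)$, which proves \eqref{mass}.

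Now apply Lemma \ref{tail} to $\zeta_j|u|$, and call $y_j$ the center it provides. Then $|y_j-q_j|\leq r$ and $Y_j=n_j(y_j-q_j)+O(1+Rh)$. So $|y_j-q_j|\leq C$ by \eqref{boot}, and we may take $y_j=q_j$. The first bound in \eqref{tails} follows because $|\nabla|u||^2\leq\sum_{j\geq0}|\nabla(\zeta_j|u|)|^2$. The second follows because $r^2h\leq1$.
\end{proof}

\begin{lemma}\label{force}
Let $1_{B(q_j,r)}\leq\gamma\leq\theta_j$ and
\[
F_\gamma=\nabla W*((1-\gamma)\rho)-\nabla V_\eps+\dot q_j\times B_\eps-\ddot q_j .
\]
Then $|F_\gamma|\leq C\nu$ on $\supp\theta_j$. On $B(q_j,r/2)$,
\begin{equation}\label{tidal}
F_\gamma=M_j(t)(x-q_j)+O\big(\nu^2(|Y|+\eps\langle x-q_j\rangle^2)\big),
\end{equation}
where $M_j$ is a matrix with $|M_j|\leq C\nu^2$. Moreover, $z=\sum_j(|Y_j|+\nu^{-1}|\Pi_j|)$ satisfies
\begin{equation}\label{zeq}
\dot z\leq C\nu z+C\eps(\nu^2+h)/\nu .
\end{equation}
\end{lemma}

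\begin{proof}
We have $(1-\gamma)\rho=\sum_{i\neq j}\zeta_i^2\rho+(1-\gamma)\zeta_0^2\rho$. The force due to the last term is $O(h)$ everywhere, by \eqref{hardy}. On $B(q_j,r/2)$ it is $O(h/r^2)=O(\eps\nu^2)$. For $i\neq j$ and $x\in\supp\theta_j$, Taylor's formula and Lemma \ref{loc} give
\begin{align*}
\nabla W*(\zeta_i^2\rho)&=n_i\nabla W(x-q_i)+O\big(\eps^3(|Y_i|+Rh)+\eps^4\big)\\
&=g_i\nabla W(x-q_i)+O\big(\nu^2(|Y|+\eps)\big).
\end{align*}
The function $\sum_{i\neq j}g_i\nabla W(x-q_i)-\nabla V_\eps+\dot q_j\times B_\eps-\ddot q_j$ vanishes at $x=q_j$ by \eqref{ode}. On $\supp\theta_j$ its first derivatives are $O(\nu^2)$ and its second derivatives are $O(\eps\nu^2)$. This proves the assertions on $F_\gamma$.

Since $W$ is even, the density $\theta_j\rho$ exerts no net force on itself. Hence \eqref{local} gives
\[
\dot Y_j=\Pi_j+O(h),\qquad\dot\Pi_j=\int\theta_j\big(\rho F_{\theta_j}+J\times B_\eps\big)+O(\eps h),
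\]
where the errors come from the derivatives of $\theta_j$. Write $\theta_j=\zeta_j^2+\theta_j\zeta_0^2$. By \eqref{tidal} and \eqref{tails},
\[
\int\theta_j\rho F_{\theta_j}=O\big(\nu^2(|Y|+\eps+Rh)+\nu h\big).
\]
The magnetic term is present only in (L), where it equals $\Pi_j\times B_\eps(q_j)+O(\eps^2\sqrt h+\eps h)$. Therefore $|\dot\Pi_j|\leq C(\nu|\Pi_j|+\nu^2|Y|+\eps(\nu^2+h))$, and \eqref{zeq} follows.
\end{proof}

\subsection{Energy estimates}
Let $\mu_j=-E'(g_j)$. We choose the weights
\[
a_j=1/\mu_j\quad\text{in (K)},\qquad a_j=1\quad\text{in (L)},
\]
and set $a_0=\min_ja_j$ and $a=a_0+\sum_j(a_j-a_0)\chi_j$. Let $\gamma_j=\theta_ja/a_j$. This is a function of $x-q_j$, and $1_{B(q_j,r)}\leq\gamma_j\leq\theta_j$. Define
\[
\LL=\int\big(a\T+V^{\rm out}\rho+\rho\big)+\sum_j\Big[(a_j\mu_j-1)m_j-\frac{a_j}2\D(\gamma_j\rho)-a_j\big(E(g_j)+\mu_jg_j\big)\Big].
\]
In (K), with $\pi=p-\dot q_j$, the energy flux into the ball around $q_j$ is
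\begin{equation}\label{flux}
\Q_j=\frac12\sum_{n=1}^3\Re\int\overline{\pi_nu}\;\nabla\chi_j\cdot\pi\,\pi_nu-g_j\int W(x-q_j)\nabla\chi_j\cdot J .
\end{equation}
In (L) we put $\Q_j=0$.

\begin{proposition}\label{energy}
On $[0,t_1]$ we have $ch-C\nu^2\leq\LL\leq C(h+\nu^2)$ and
\[
\dot\LL\leq C\nu(h+\nu^2)+\sum_j(a_j-a_0)\Q_j .
\]
\end{proposition}

\begin{proof}
In $\LL$ the density $\rho$ carries the weight $1+\sum_j(a_j\mu_j-1)\theta_j$. This weight is bounded below by a positive constant, and equals $a_j\mu_j$ on $\supp\zeta_j$. On $\supp\zeta_j$ we also have $a=a_j$. Insert $1=\sum_{j\geq0}\zeta_j^2$ in the integrals. By \eqref{tails}, moving $\zeta_j$ inside the gradient costs $O(r^{-2}(h+\nu^2))$. Next,
\[
0\leq\D(\gamma_j\rho)-\D(\zeta_j^2\rho)\leq2\int\Phi\,\zeta_0^2\rho=o(1)h,
\]
because $\Phi\leq C(r^{-1}+h)$ on $\supp\zeta_0$, by \eqref{tails} and \eqref{hardy}. Finally, \eqref{mass} gives
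\[
\E(\zeta_j|u|)+\mu_jn_j-E(g_j)-\mu_jg_j=\delta(\zeta_j|u|)+O\big((n_j-g_j)^2\big)=\delta(\zeta_j|u|)+O(\nu^2).
\]
The two-sided bound follows.

From the conservation of energy and \eqref{local},
\begin{align*}
\frac{d}{dt}\int(\T+V^{\rm out}\rho)={}&\int J\cdot\big(\nabla\Phi-\nabla V^{\rm in}+X\times B_\eps-\partial_tX-X\cdot\nabla X\big)\\
&-\int\nabla X:\Sigma+\frac14\int\rho\,\Delta\dv X .
\end{align*}
The second line is $O(\nu h)$, since $\nabla X$ and $\Delta\dv X$ are $O(\nu)$ and vanish unless $\zeta_0=1$.

In (K) we also need the derivative of $\int\chi_j\T$. In the frame moving with $q_j$, and after a change of phase, $u$ solves a Schr\"odinger equation with potential $-\Phi+\ddot q_j\cdot(x-q_j)$. The continuity equation for its gradient shows that $\frac d{dt}\int\chi_j\T$ equals $\int\chi_jJ\cdot(\nabla\Phi-\ddot q_j)$ plus the first term of \eqref{flux}.

Let $\Phi_j=W*(\gamma_j\rho)$. We have $\partial_t(\gamma_j\rho)=-\dot q_j\cdot\nabla(\gamma_j\rho)-\gamma_j\dv J$ and $\int\Phi_j\nabla(\gamma_j\rho)=0$. Hence
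\[
-\frac{a_j}2\frac{d}{dt}\D(\gamma_j\rho)=-\int aJ\cdot\nabla(\theta_j\Phi_j)-(a_j-a_0)\int\Phi_j\nabla\chi_j\cdot J .
\]
On $\supp\nabla\chi_j$ we have $\Phi_j=g_jW(x-q_j)+O(r^{-2})$ in (K), by Lemma \ref{loc}. So the last integral gives the second term of \eqref{flux}, up to $O(r^{-3}h)=O(\nu h)$.

The term $(a_j\mu_j-1)\dot m_j$ vanishes in (K), and is $O(\nu h)$ in (L). Altogether,
\[
\dot\LL=\int aJ\cdot G+\sum_j(a_j-a_0)\Q_j+O(\nu h),
\]
where
\[
G=\nabla\Big(\Phi-\sum_j\theta_j\Phi_j\Big)-\nabla V^{\rm in}+X\times B_\eps-\partial_tX-X\cdot\nabla X .
\]
On $B(q_j,r/2)$ we have $G=F_{\gamma_j}=O(\nu^2\langle x-q_j\rangle)$, by \eqref{tidal}. Elsewhere $G=O(\nu)$. Indeed,
\[
\Phi-\sum_j\theta_j\Phi_j=W*\Big(\big(1-\sum_j\gamma_j\big)\rho\Big)+\sum_j(1-\theta_j)\Phi_j
\]
has gradient $O(h+\eps^2)$, and the other terms of $G$ are $O(\nu)$. By \eqref{tails}, we conclude that $\int|J||G|\leq C(\nu^2\sqrt h+\nu h)$.
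\end{proof}

\section{Estimates for the radiation}

Up to Section \ref{final} we are in the regime (K), and \eqref{boot} is in force. Thus $t_1\leq R^{3/2}\log R$, $|\dot q_j|\leq CR^{-1/2}$ and $|\ddot q_j|\leq CR^{-2}$. Our goal is the following

\begin{proposition}\label{key}
For every $j$ and $t\leq t_1$, we have $\int_0^t\Q_j\leq R^{-3}$.
\end{proposition}

Let $\eta=KR^{-3/2}$, $\Psi_j=W*(\zeta_{j,K}^2\rho)$ and $\Psi_0=\Phi-\sum_{j\geq1}\Psi_j$. By \eqref{tails} and \eqref{hardy},
\begin{equation}\label{ext}
\begin{gathered}
\|u\|_{H^1}+\|\Psi_j\|_{W^{1,\infty}}\leq C,\qquad\|u\|_{H^1(d\geq K)}\leq C\eta,\qquad\|\Psi_0\|_{W^{1,\infty}}\leq C\eta^2,\\
|\partial^\alpha\Psi_j|\leq C_\alpha|x-q_j|^{-1-|\alpha|}\quad\text{for $|x-q_j|\geq4K$ and $j\geq1$}.
\end{gathered}
\end{equation}

A number, function or operator is called \emph{negligible} if its norm is $O(R^{-n})$ for every $n$. A function is \emph{concentrated} in a set if it is negligible outside that set. We shall freely use pseudo-locality. Namely, if $|\partial^\alpha\theta|\leq C_\alpha\ell^{-|\alpha|}$, and the sets $\Omega,\Omega'$ are at distance at least $K^{1/2}/\ell$, then $1_\Omega(p)\,\theta(x)\,1_{\Omega'}(p)$ is negligible. It remains so after multiplication by powers of $p$ if $\Omega'\subset B(0,2R)$. The same holds with $x$ and $p$ exchanged.

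\subsection{High frequencies}
For dyadic $N$, let $u_N=\mathcal P_Nu$ be the Littlewood-Paley piece of $u$ at frequencies $N/2\leq|p|\leq2N$, and let $u_{>N}=\sum_{N'>N}u_{N'}$. Set $\m_0=\sum_j\langle x-q_j\rangle^{-1}$. The norm of $L^2([0,t_1]\times\R^3)$ is denoted by $\|\cdot\|_{L^2_{t,x}}$.

\begin{lemma}\label{high}
We have $\sum_{N\geq K^4}N^3\|\m_0u_N\|^2_{L^2_{t,x}}\leq CR^{-5}$.
\end{lemma}

\begin{proof}
Let $\m=\m_0+\nu^{1/2}$. By \eqref{ext}, $|\nabla\Phi|\leq CK^2\m^2$ and $\|u/\m\|_{L^6}\leq CK$. Both weights change by at most a factor $C\langle y\rangle$ under a translation by $y$. Hence convolution with $N^3\phi(Nx)$, for $\phi$ Schwartz and $N\geq1$, is uniformly bounded in $L^q$ with the weights $\m_0$ and $\m^{\pm1}$. In particular, $\|\m_0u_N\|\leq CN^{-1}\|\m_0\nabla u_N\|$.

We have $\iu\partial_tu_N=-\frac12\Delta u_N-\Phi u_N-F_N$ with $F_N=[\mathcal P_N,\Phi]u$. We claim that
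\begin{equation}\label{comm}
\|F_N/\m\|\leq CK^2N^{-1}\|\m\,u_{>N/32}\| .
\end{equation}
Write $u=u'+u''$ with $u''=u_{>N/32}$. For $[\mathcal P_N,\Phi]u''$, the bound follows from the kernel of the commutator and the estimate on $\nabla\Phi$. Next, $[\mathcal P_N,\Phi]u'=\mathcal P_N(\Phi u')$ only involves the frequencies $N/4\leq|p|\leq4N$ of $\Phi$. The density $|u'|^2$ does not contribute to them. On these frequencies $W*$ acts as convolution with $N\phi(Nx)$, where $\phi$ is Schwartz. This kernel maps $L^{3/2}$ to $L^3$ with norm $C/N$. Since $|\rho-|u'|^2|\leq|u''|(|u|+|u'|)$, H\"older's inequality gives
\[
\|\mathcal P_N(\Phi u')/\m\|\leq CN^{-1}\|\m u''\|\,\|u/\m\|^2_{L^6},
\]
and \eqref{comm} is proved.

The field $Z=x/(1+\langle x\rangle)$ is a bounded gradient, with $\frac12\langle x\rangle^{-2}\leq\nabla Z\leq\langle x\rangle^{-1}$ and $|\Delta\dv Z|\leq C\langle x\rangle^{-3}$. Differentiate $\int Z(x-q_j)\cdot\Im(\bar u_N\nabla u_N)$ in time. The term containing $\dot q_j$ is at most half of the positive term plus $CR^{-1}\int\m_0|u_N|^2$. Summing over $j$, we obtain
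\begin{align*}
\|\m_0\nabla u_N\|^2_{L^2_{t,x}}\leq{}&CN\sup_t\|u_N\|^2+CK^2\|\m u_N\|^2_{L^2_{t,x}}\\
&+C\|F_N/\m\|_{L^2_{t,x}}\big(\|\m\nabla u_N\|_{L^2_{t,x}}+\|\m u_N\|_{L^2_{t,x}}\big).
\end{align*}
Also $\sup_t\|u_N\|^2\leq\|u_N(0)\|^2+2\|F_N/\m\|_{L^2_{t,x}}\|\m u_N\|_{L^2_{t,x}}$. Put
\[
z_N=\sup_t\|u_N\|+N^{-1/2}\|\m_0\nabla u_N\|_{L^2_{t,x}},\qquad y_N=\sup_{N'\geq N}\|\m u_{>N'}\|_{L^2_{t,x}}\leq CR .
\]
Since $\nu t_1\leq\log R$, we have $\|\m u_N\|_{L^2_{t,x}}+N^{-1}\|\m\nabla u_N\|_{L^2_{t,x}}\leq C\sqrt{\log R}\,z_N$. So, for $N\geq K^3$, the above inequalities yield
\begin{equation}\label{zN}
z_N\leq C\|u_N(0)\|+CK^2\sqrt{\log R}\;N^{-1}y_{N/32}.
\end{equation}
By \eqref{datum} and the smoothness of the ground states, $\sum_{N\geq K^3}N^2\|u_N(0)\|^2\leq CR^{-5}$. Summing \eqref{zN} over the frequencies above $N$, we get
\[
y_N\leq CKR^{-5/2}N^{-1}+CK^3N^{-1}y_{N/32}.
\]
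For $N\geq K^4/32$ we have $K^3/N\leq CN^{-1/4}$. A fixed large number of iterations then gives $y_N\leq CKR^{-5/2}N^{-1}$. Inserting this in \eqref{zN}, we find $\sum_{N\geq K^4}N^2z_N^2\leq CR^{-5}$, which implies the assertion.
\end{proof}

\subsection{Propagation in a flattened potential}
We say that a real potential $\phi(t,x)$ is \emph{flat at scale $\varrho$} if
\[
|\partial_x^\alpha\phi|\leq C_\alpha\sum_j(\varrho+|x-q_j|)^{-1-|\alpha|}\quad\text{for all $\alpha$}.
\]
By \eqref{ext}, for $\varrho\geq4K$ the potential $\phi_\varrho=\sum_{j\geq1}(1-\zeta_{j,\varrho})\Psi_j$ is flat at scale $\varrho$. It equals $\Phi-\Psi_0$ where $d\geq2\varrho$.

\begin{lemma}\label{prop}
Let $v=|p_0|\in[R^{-1/3},R]$, $1\leq\varrho\leq\ell\leq R$, $\varpi\leq v/10$ and $\varrho\varpi\min\{1,v\}\geq K$. Let $\phi$ be flat at scale $\varrho$, and let $\U(t,s)$ be the propagator of $H=\frac12p^2-\phi$. Suppose that $\|f\|\leq C$ and $\supp\hat f\subset B(p_0,\varpi)$. Then, for $s,t\in[0,t_1]$:
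\begin{itemize}
\item[(i)] the Fourier transform of $\U(t,s)f$ is concentrated in $B(p_0,2\varpi)$;
\item[(ii)] if $f$ is concentrated in $B(x_0,\ell)$ and $t\geq s$, then $\U(t,s)f$ is concentrated in the ball with center $x_0+(t-s)p_0$ and radius $6(\ell+\varpi(t-s))$;
\item[(iii)] $\int_0^{t_1}\|\U(t,s)f\|^2_{L^2(d\leq\ell)}\,dt\leq C\ell v^{-1}\|f\|^2$, up to a negligible error.
\end{itemize}
\end{lemma}

\begin{proof}
Let $e=p_0/v$, $\m_{\ell,j}=\langle(x-q_j)\cdot e/\ell\rangle^{-1}$ and $\m_\ell^2=\sum_j\m_{\ell,j}^2$. Consider a function $\psi$, bounded in $L^2$, with $\supp\hat\psi\subset B(p_0,2\varpi)$. Suppose that $\iu\partial_t\psi=H\psi+F$ up to a negligible term. For $G=\sum_j\arctan((x-q_j)\cdot e/\ell)$ we have
\[
\partial_tG+\iu[H,G]=\frac1\ell\sum_j\m_{\ell,j}\,(p-\dot q_j)\cdot e\;\m_{\ell,j}.
\]
By pseudo-locality, the Fourier transform of $\m_{\ell,j}\psi$ is concentrated in $B(p_0,3\varpi)$, where $(p-\dot q_j)\cdot e\geq v/2$. Differentiating $\langle\psi,G\psi\rangle$ and $\|\psi\|^2$, we obtain, up to a negligible error,
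\begin{equation}\label{smooth}
\sup_t\|\psi\|^2+\frac v\ell\|\m_\ell\psi\|^2_{L^2_{t,x}}\leq C\|\psi(s)\|^2+\frac{C\ell}v\|F/\m_\ell\|^2_{L^2_{t,x}}.
\end{equation}

Now let $\psi=\U(t,s)f$. Take cut-offs $\varphi_n(p)$, $n\geq0$, smooth at scale $\varpi$ and supported in $\{\varpi<|p-p_0|<2\varpi\}$. We require that they equal $1$ for $\frac43\varpi\leq|p-p_0|\leq\frac53\varpi$, and that $\varphi_n=1$ on a $c_n\varpi$-neighbourhood of $\supp\varphi_{n+1}$. Then $\varphi_{n+1}\psi$ vanishes at time $s$, and its source is $-[\varphi_{n+1},\phi]\varphi_n\psi$ up to a negligible term. Since $|\nabla\phi|\leq C\varrho^{-2}\m_\varrho^2$, we have
\[
|\phi(x)-\phi(y)|\leq C\varrho^{-2}\m_\varrho(x)\m_\varrho(y)\,|x-y|\,\langle(x-y)/\varrho\rangle^2 .
\]
So the operator $\m_\varrho^{-1}[\varphi_{n+1},\phi]\m_\varrho^{-1}$ has norm at most $C_n\varrho^{-2}\varpi^{-1}$. Let $I_n$ be the left hand side of \eqref{smooth} for $\varphi_n\psi$, with $\ell=\varrho$. Up to a negligible error,
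\[
I_{n+1}\leq C_n(\varrho\varpi v)^{-2}I_n\leq C_nK^{-2}I_n .
\]
As $I_0\leq R^3$, it follows that $\hat\psi$ is negligible on the annulus $\frac43\varpi\leq|p-p_0|\leq\frac53\varpi$.

Let $\varphi(p)$ equal $1$ on $B(p_0,1.4\varpi)$ and vanish outside $B(p_0,1.6\varpi)$. By the above and pseudo-locality, $[\varphi,\phi]\psi$ is negligible. Hence so is $(1-\varphi)\psi$, which proves (i). Applying \eqref{smooth} to $\varphi\psi$ gives (iii).

For (ii), let $\Theta$ increase from $0$ on $(-\infty,1]$ to $1$ on $[2,\infty)$, with $\sqrt{\Theta'}$ smooth. For a unit vector $e'$ and $\sigma=t-s$, put
\[
G=\Theta\big(\ell^{-1}[(x-x_0-\sigma p_0)\cdot e'-3\varpi\sigma]\big).
\]
Then $\partial_tG+\iu[H,G]=\ell^{-1}\sqrt{\Theta'}\,((p-p_0)\cdot e'-3\varpi)\sqrt{\Theta'}$. By pseudo-locality, its expectation in $\varphi\psi$ is bounded above by a negligible quantity. So $\langle\psi,G\psi\rangle$ remains negligible. Taking for $e'$ the six coordinate directions gives (ii).
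\end{proof}

\subsection{The diffraction estimate}
Set $v_*=R^{-3/10}$. For $p_0=ve$ with $|e|=1$ and $v\geq v_*$, define
\[
P_m=\zeta\big(2000\cdot4^{1-m}(p-p_0)/v\big),\qquad m=1,2,3 .
\]
Fix $j$. Let $\beta$ be a smooth function of $y=(x-q_j)/r$ with values in $[0,1]$, such that
\begin{gather*}
\beta=1\ \text{ on }\ \{1\leq|y|\leq2,\ y\cdot e\leq|y|/4\},\\
\supp\beta\subset\{1/2<|y|<3,\ y\cdot e<|y|/2\}.
\end{gather*}
Thus $\beta P_1u$ is the part of the radiation with momentum close to $p_0$ which lies on the shell around $q_j$ and is not clearly outgoing.

\begin{lemma}\label{diff}
If $v_*\leq v\leq4K^4$, then $v^3r^{-1}\|\beta P_1u\|^2_{L^2_{t,x}}\leq CK^{27}R^{-3-1/10}$.
\end{lemma}

\begin{proof}
We use the scales
\[
r_0=K^{10}v^{-2},\qquad\tau=\kappa R/v,\qquad b=R^{7/10}v^{-1/2},\qquad\varpi=b/\tau .
\]
In the given range of $v$ they satisfy
\begin{equation}\label{scales}
K\ll r_0,\quad Kr_0\ll r\ll b\ll R/K,\quad\tau R^{-1/2}\ll b,\quad b\varpi\min\{1,v\}\gg K .
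\end{equation}
Let $\U$ be the propagator of $\frac12p^2-\phi_{r_0}$.

\emph{Step 1: reduction to waves emitted by the other bumps.} The function $w=(1-\sum_l\zeta_{l,2r_0})u$ satisfies $\|w\|\leq C\eta$ and $\|w(0)\|\leq CR^{-5/2}$. It solves
\[
\iu\partial_tw=(\tfrac12p^2-\phi_{r_0})w-\Psi_0w+\sum_lf_l ,
\]
where $\|f_l\|\leq C$ and $\supp f_l(s)\subset B(q_l(s),4r_0)$. Moreover, $\int_0^{t_1}\|\Psi_0w\|\,dt\leq Ct_1\eta^3\leq R^{-5/2}$, and $\beta P_1(u-w)$ is negligible. By Duhamel's formula,
\begin{equation}\label{duh}
\beta P_1u(t)=-\iu\sum_l\int_0^t\beta P_1\U(t,s)f_l(s)\,ds+O(R^{-5/2})\quad\text{in $L^2$}.
\end{equation}
By Lemma \ref{prop}(i) and duality, $P_m\U(t,s)(1-P_{m'})$ is negligible for $m<m'$. By Lemma \ref{prop}(ii), with $\sigma=t-s\geq0$,
\begin{equation}\label{cone}
\U(t,s)P_3f_l(s)\ \text{ is concentrated in }\ B\big(q_l(s)+\sigma p_0,\ 30r_0+v\sigma/10\big).
\end{equation}
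Hence $P_m\U(t,s)f_l(s)$, for $m=1,2$, is concentrated in $B(q_l(t)+\sigma p_0,\,31r_0+v\sigma/9)$.

If $l=j$, this ball misses $\supp\beta$, because its points at distance at least $r/2$ from $q_j$ satisfy $y\cdot e>|y|/2$. If $l\neq j$, it misses $\supp\beta$ unless $2\tau<\sigma<C_0\tau$, for some constant $C_0$.

For $n\geq0$ with $s_n=(n+2)\tau\leq t_1$, define
\[
\psi_{l,n}=\int_{n\tau}^{(n+1)\tau}P_2\,\U(s_n,s)f_l(s)\,ds .
\]
Then \eqref{duh} becomes
\begin{equation}\label{sum}
\beta P_1u(t)=-\iu\sum_{l\neq j}\ \sum_{t-C_0\tau\leq s_n\leq t}\beta P_1\U(t,s_n)\psi_{l,n}+O(R^{-5/2}).
\end{equation}
By Duhamel's formula on $[n\tau,(n+1)\tau]$ and the bound on $w$, we have $\|\sum_l\psi_{l,n}\|\leq C\eta$. The functions $\psi_{l,n}$, $l=1,\dots,k$, are concentrated in the disjoint balls $B(q_l(s_n),3\kappa R)$. Therefore
\begin{equation}\label{size}
\|\psi_{l,n}\|\leq C\eta\quad\text{for each $l$}.
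\end{equation}

\emph{Step 2: each emitted wave comes from an apparent source of size $r_0$.} We claim that, for $0\leq\sigma=t-s\leq2\tau$ and up to a negligible error,
\begin{equation}\label{source}
\U(t,s)P_3f_l(s)=e^{-\iu\sigma p^2/2}f^\sharp,\qquad\|(x-q_l(s))^\alpha f^\sharp\|\leq C_\alpha r_0^{|\alpha|}\quad\text{for all $\alpha$}.
\end{equation}
Let $\phi^\flat$ be $\phi_{r_0}$ times a smooth cut-off which equals $1$ on the ball in \eqref{cone} and vanishes outside the doubled ball. On the doubled ball, $r_0+d\geq c(r_0+v\sigma)$. Hence
\[
|\partial^\alpha\phi^\flat|\leq C_\alpha(r_0+v\sigma)^{-1-|\alpha|}\quad\text{on $\R^3$}.
\]
Let $\psi^\flat$ solve the equation with potential $\phi^\flat$ and datum $P_3f_l(s)$ at time $s$. By \eqref{cone} and Duhamel's formula, it differs from $\U(t,s)P_3f_l(s)$ by a negligible function.

The operator $\mathcal J=x-q_l(s)-\sigma p$ commutes with $\iu\partial_t-\frac12p^2$, and $[\mathcal J,\phi^\flat]=\iu\sigma\nabla\phi^\flat$. For $m\geq1$,
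\[
\int_0^{2\tau}\frac{\sigma^m\,d\sigma}{(r_0+v\sigma)^{1+m}}\leq v^{-1-m}\log R\leq r_0^m .
\]
At $\sigma=0$ we have $\|\mathcal J^\alpha\psi^\flat\|\leq C_\alpha r_0^{|\alpha|}$. By Leibniz' rule and induction on $|\alpha|$, this bound persists for $\sigma\leq2\tau$. This is \eqref{source} with $f^\sharp=e^{\iu\sigma p^2/2}\psi^\flat$.

\emph{Step 3: the part aimed at another bump is small.} Fix $l$ and $n$, and write $q=q_l(s_n)$, $\dot q=\dot q_l(s_n)$ and $\sigma=s_n-s$. Note that $|q-\sigma\dot q-q_l(s)|\leq C\tau^2R^{-2}\leq r_0$. So, by \eqref{source} and up to a negligible error,
\[
e^{\iu q\cdot p}\,\hat\psi_{l,n}(p)=P_2(p)\int_{n\tau}^{(n+1)\tau}e^{-\iu\sigma|p-\dot q|^2/2}\,\mathcal A_s(p)\,ds,\qquad\|\partial_p^\alpha\mathcal A_s\|\leq C_\alpha r_0^{|\alpha|}.
\]
The phase under the integral is constant on the spheres centered at $\dot q$. Therefore the $m$-th power of the angular Laplacian about $\dot q$, applied to the right hand side, has norm at most $C_m\tau(r_0v)^{2m}$. It follows that the spherical harmonics of degree larger than $M=Kr_0v$ give a negligible contribution.

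A sum of spherical harmonics of degree at most $M$ satisfies $\|\cdot\|_{L^\infty(S^2)}\leq CM\|\cdot\|_{L^2(S^2)}$. Together with \eqref{size}, this shows that for every cone $\Gamma$ with vertex $\dot q$ and aperture $\gamma\geq1/R$,
\begin{equation}\label{cap}
\|\hat\psi_{l,n}\|_{L^2(\Gamma)}\leq C\gamma M\eta .
\end{equation}

Take a non-negative partition of unity $\{\varphi_\iota(p)\}$ on $\supp P_2$, smooth at scale $\varpi$, with $\supp\varphi_\iota\subset B(p_\iota,\varpi)$. The number of its elements is at most a power of $R$. Call $\iota$ \emph{bad} if the half-line $q+\R^+p_\iota$ passes within distance $Kb$ of some $q_i(s_n)$ with $i\neq l$, and \emph{good} otherwise. By \eqref{scales}, $|\dot q|\leq\varpi$. So the bad cells lie in $k-1$ cones with vertex $\dot q$ and aperture $CKb/R$. By \eqref{cap}, the function $\psi^{\rm bad}=\sum_{\iota\text{ bad}}\varphi_\iota(p)\psi_{l,n}$ satisfies
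\[
\|\psi^{\rm bad}\|\leq C\,\frac{K^{12}b}{Rv}\,\eta .
\]
Lemma \ref{prop}(iii), with $\ell=4r$, then gives
\begin{equation}\label{bad}
\int_{s_n}^{t_1}\|\beta P_1\U(t,s_n)\psi^{\rm bad}\|^2dt\leq C\,\frac rv\,\frac{K^{24}b^2}{R^2v^2}\,\eta^2 .
\end{equation}

\emph{Step 4: the rest misses all the bumps.} Let $\iota$ be good. Up to a negligible error, $\varphi_\iota(p)\psi_{l,n}$ is the integral over $s$ of the functions
\[
\psi_s=e^{-\iu(s_n-s)p^2/2}\varphi_\iota(p)P_2f^\sharp .
\]
By \eqref{source} and \eqref{scales}, $\varphi_\iota(p)P_2f^\sharp$ is concentrated in $B(q,b)$. We apply Lemma \ref{prop}(ii) twice, with momentum ball $B(p_\iota,\varpi)$ and $\varrho=b$. With the zero potential, it shows that $\psi_s$ is concentrated in $B(q+(s_n-s)p_\iota,18b)$. With the potential $\phi_b$, whose propagator we call $\U_b$, it shows that $\U_b(t,s_n)\psi_s$ is concentrated in
\[
B\big(q+(t-s)p_\iota,\,Cb\big)\quad\text{for $s_n\leq t\leq s_n+C_0\tau$}.
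\]
During this time the centers move by less than $b$. Since $\iota$ is good and $t-s\geq\tau$, this ball lies in $\{d\geq3b\}$. There $\phi_b=\phi_{r_0}$, so $(\U-\U_b)(t,s_n)\psi_s$ is negligible. As $r\ll b$, we conclude that $\beta P_1\U(t,s_n)\psi_s$ is negligible.

Thus only the bad parts contribute to \eqref{sum}. At each time that sum has a bounded number of terms, and there are at most $t_1/\tau\leq CKR^{1/2}v$ values of $n$ in all. By \eqref{bad},
\[
\frac{v^3}r\|\beta P_1u\|^2_{L^2_{t,x}}\leq CK^{25}\,\frac{vb^2}{R^{3/2}}\,\eta^2+C\frac{v^3}r\,t_1R^{-5}\leq CK^{27}R^{-3-1/10},
\]
because $vb^2=R^{7/5}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
The flux $\Q_j$ is the expectation of a differential operator with coefficients supported in $r\leq|x-q_j|\leq2r$. So we may replace $u$ by $\tilde u=(1-\sum_l\zeta_{l,r/8})u$, which satisfies $\|\tilde u\|_{H^1}\leq C\eta$. The Weyl symbol of this operator is
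\[
\mathfrak q=\big(\tfrac12|\pi|^2-g_jW(x-q_j)\big)\,\pi\cdot\nabla\chi_j,\qquad\pi=p-\dot q_j,
\]
plus a constant multiple of $\pi\cdot\nabla\Delta\chi_j$. The latter contributes $O(r^{-3}\eta^2)$.

Choose points $p_\iota$ with $v_\iota=|p_\iota|\geq v_*$, a bounded number in each dyadic shell, such that the balls $B(p_\iota,v_\iota/2000)$ cover $\{|p|\geq v_*\}$. Let $P_\iota$ and $\beta_\iota$ be the cut-offs $P_1$ and $\beta$ associated with $p_0=p_\iota$.

Since $v_*^2\gg1/r$ and $v_*\gg|\dot q_j|$, the first factor of $\mathfrak q$ is positive on the shell when $|p|\geq v_*$. If $p\in\supp P_\iota$ and $\beta_\iota(x)\neq1$, then $\pi\cdot\nabla\chi_j\leq0$. Hence
\[
\mathfrak a=\frac Cr\Big(v_*^3+\sum_\iota v_\iota^3\,\beta_\iota(x)^2P_\iota(p)^2\Big)-\mathfrak q\ \geq\ 0 .
\]
The symbol $\mathfrak a$ has weight $r^{-1}(v_*+|p|)^3$ for the metric $r^{-2}dx^2+(v_*+|p|)^{-2}dp^2$, whose Planck function is $r^{-1}(v_*+|p|)^{-1}\leq1$. The Fefferman-Phong inequality \cite[Theorem 18.6.8]{H} bounds the Weyl quantization of a non-negative symbol from below, with a gain of two powers of the Planck function. Here it gives
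\[
\langle\tilde u,\mathfrak a^w\tilde u\rangle\geq-Cr^{-3}\|\tilde u\|_{H^{1/2}}^2 .
\]
Replacing $(\beta_\iota^2P_\iota^2)^w$ by $P_\iota\beta_\iota^2P_\iota$ produces an error of the same size, since the first order term of a symmetric product vanishes. Also $\|\beta_\iota P_\iota(u-\tilde u)\|\leq C_n(rv_\iota)^{-n}$ for all $n$. Therefore
\[
\Q_j\leq C\sum_\iota\frac{v_\iota^3}r\|\beta_\iota P_\iota u\|^2+C\Big(\frac{v_*^3}r+\frac1{r^3}\Big)\eta^2 .
\]

We integrate in time. The last term gives at most $CK^3R^{-3-1/15}$. There are $O(\log R)$ indices with $v_\iota\leq4K^4$, and by Lemma \ref{diff} they give at most $CK^{28}R^{-3-1/10}$. Since $\beta_\iota\leq Cr\m_0$, Lemma \ref{high} shows that the remaining indices give at most $CrR^{-5}$. The total is $o(R^{-3})$.
\end{proof}

\subsection{Proof of the main results}\label{final}
We treat both regimes together. Let $[0,t_1]$ be an interval on which \eqref{boot} holds. In (K) we have $R^{-3}=\nu^2$, and in (L) the fluxes are absent. So Propositions \ref{energy} and \ref{key}, with \eqref{init}, give
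\[
h(t)\leq C\nu^2+C\nu\int_0^t(h+\nu^2)\,ds .
\]
By Gronwall's lemma,
\begin{equation}\label{hfinal}
h(t)\leq C\nu^2e^{C\nu t}.
\end{equation}
Inserting this in \eqref{zeq} and in the first bound of \eqref{mass}, we obtain \eqref{law}.

Now choose $c\leq1$ so small that $Ce^{C\nu t}\leq K$ for $\nu t\leq c\log R$ and $R$ large. Then \eqref{hfinal} and \eqref{law} strictly improve the bounds on $h$ and $Y$ in \eqref{boot}. By \eqref{init} and continuity, they hold on the whole interval $0\leq\nu t\leq\min\{T,c\log R\}$.

It remains to prove \eqref{rep}. By \eqref{vj} and \eqref{tails}, $\delta(v_j)\leq C(h+\nu^2)$. Also $\|v_j\|^2=n_j\to g_j$. By the compactness recalled in Section 2, uniformly in $t$,
\begin{equation}\label{close}
\big\|v_j-e^{\iu\tilde\vartheta_j}\tilde U_j(\cdot-y_j)\big\|_{H^1}=o(1)
\end{equation}
for some $\tilde U_j\in\G_{g_j}$, $\tilde\vartheta_j\in\R$ and $y_j\in\R^3$. By \eqref{tails}, both $y_j$ and the second moment of $|v_j|^2$ are bounded. Moreover, $\int y|v_j|^2=Y_j+O(Rh)$. Comparing the first moments, we see that $|y_j|$ is at most a constant times the sum of $|Y_j|+Rh$ and the left hand side of \eqref{close}. So we may take $y_j=0$.

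The curve $t\mapsto|v_j(t)|$ is continuous in $L^2$, starts within $o(1)$ of $U_j$, and stays within $o(1)$ of the compact set $\G_{g_j}$. Hence it stays within $o(1)$ of the connected component of $U_j$, and $\tilde U_j$ can be chosen in that component.

On the balls $B(q_j,r)$, the functions $A_\eps-A_\eps(q_j)$ and $V_\eps$ are bounded. In the region $\{d\geq r/4\}$, the function $u$ has energy norm $O(\sqrt h+\nu)$ by \eqref{tails}, and the ground states are exponentially small. This proves \eqref{rep}.

Finally, suppose that the $U_j$ are non-degenerate. Then $\delta$ controls the squared $H^1$ distance to the orbit of $U_j$ on the sphere of mass $g_j$, near that orbit (see \cite{We}). By scaling, the same holds for nearby masses. So the left hand side of \eqref{close} can be taken at most $C(\sqrt{\delta(v_j)}+|n_j-g_j|)$, with $\tilde U_j=U_j$. This quantity, and hence $|y_j|$, is bounded by $C\eps e^{C\nu t}$. The proof of Theorems \ref{main} and \ref{main2} is complete. \qed

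\end{document}
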